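\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{{\rm proj}\,}

\begin{document}
\title{\bf\Large Discontinuities of the feasible region function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\cF$ of $r$-uniform hypergraphs, the feasible region function $g(\cF)$ gives the largest asymptotic edge density of an $\cF$-free hypergraph with a prescribed shadow density. Liu and Mubayi proved that $g(\cF)$ has at most countably many discontinuities, constructed an example that is discontinuous at one point, and asked whether there can be infinitely many such points.

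We show that there can, for every $r\ge3$, even if $\cF$ consists of a single hypergraph. For triple systems we also determine all sets that occur as the set of discontinuities of some $g(\cF)$: they are exactly the countable subsets of $[2/3,1)$.
\end{abstract}

\section{Introduction}

We identify an $r$-uniform hypergraph ($r$-graph) $\cH$ with its set of edges, and write $V(\cH)$ for its vertex set and $v(\cH)=|V(\cH)|$. The shadow $\partial\cH$ consists of the $(r-1)$-sets that lie in an edge of $\cH$. The edge density and the shadow density of $\cH$ are
\[
d(\cH)=|\cH|\Big/\binom{v(\cH)}{r}\qquad\text{and}\qquad d(\partial\cH)=|\partial\cH|\Big/\binom{v(\cH)}{r-1}.
\]
Given a family $\cF$ of $r$-graphs, $\cH$ is $\cF$-free if no member of $\cF$ is a subgraph of $\cH$. Throughout, forbidden $r$-graphs are nonempty and have no isolated vertices. The Tur\'an density $\pi(\cF)$ is the limit, as $n\to\infty$, of the largest edge density of an $\cF$-free $r$-graph on $n$ vertices. Liu and Mubayi \cite{LM} introduced the following common refinement of the Tur\'an problem and the Kruskal--Katona theorem.

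\begin{dfn}[Feasible region]
A sequence $(\cH_k)$ of $r$-graphs realizes $(x,y)$ if $v(\cH_k)\to\infty$, $d(\partial\cH_k)\to x$ and $d(\cH_k)\to y$. The feasible region $\Omega(\cF)$ is the set of points realized by sequences of $\cF$-free $r$-graphs. For $x$ in its projection $\proj\Omega(\cF)$ to the first coordinate, let
\[
g(\cF,x)=\max\{y:(x,y)\in\Omega(\cF)\}.
\]
\end{dfn}

Their main results on the shape of $g(\cF)$ are as follows. Put $a_r=r!/r^{r-1}$, so that $a_3=2/3$.

\begin{thm}[Liu--Mubayi \cite{LM}]\label{thm:LM}
Let $r\ge3$.
\begin{enumerate}[label=(\alph*)]
\item For every $\cF$ the set $\Omega(\cF)$ is closed, $\proj\Omega(\cF)$ is an interval containing $0$, and $g(\cF,x)\le x^{r/(r-1)}$. The function $g(\cF)$ is left-continuous and almost everywhere differentiable, and it has at most countably many discontinuities.
\item There is a finite family $\cF$ of $r$-graphs such that $g(\cF)$ is discontinuous at $a_r$.
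\end{enumerate}
\end{thm}

The gap between (a) and (b) is the subject of the first open problem in \cite[Section 6]{LM}, which asks whether infinitely many discontinuities can occur.

Later work has concentrated on the maxima of $g(\cF)$. Liu \cite{Liu} showed that there can be infinitely many local maxima. For finite $\cF$, the set of global maxima can consist of two points \cite{LM22}, of any finite number of points \cite{LMR}, of an interval \cite{HLLMZ}, or of a Cantor-type set \cite{LP}. To our knowledge, Theorem \ref{thm:LM} has remained the best result on discontinuities, even for infinite families.

Our results are of two kinds. For arbitrary families we study where discontinuities can lie, and obtain a complete answer for $r=3$. We then show that one forbidden hypergraph is enough to produce infinitely many of them.

\subsection{General results about $g(\cF)$}

For the families whose feasible regions were computed in \cite{LM}, the function $g(\cF)$ begins as a multiple of $x^{r/(r-1)}$. Our first theorem shows that this always happens. Let $b_3=2/3$, and let $b_r=r^{1-r}$ for $r\ge4$.

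\begin{thm}\label{thm:small}
Let $r\ge3$ and let $\cF$ be a family of $r$-graphs with $\pi(\cF)>0$. Then $[0,b_r]\subset\proj\Omega(\cF)$, and there is a constant $c>0$ such that $g(\cF,x)=cx^{r/(r-1)}$ for all $x\in[0,b_r]$.
\end{thm}

To the right of $a_r$ the situation is entirely different.

\begin{thm}\label{thm:large}
Let $r\ge3$ and let $\varphi:(a_r,1]\to[0,r!/r^r]$ be non-increasing and left-continuous. Then there is a family $\cF$ of $r$-graphs with $\proj\Omega(\cF)=[0,1]$ and
\[
g(\cF,x)=\begin{cases}(x^r/r!)^{1/(r-1)}&\text{if }0\le x\le a_r,\\ \varphi(x)&\text{if }a_r<x\le1.\end{cases}
\]
\end{thm}

Since $a_3=b_3$, these two theorems settle the question for triple systems. Below, finite sets count as countable.

\begin{coro}\label{cor:sets}
A set is the set of discontinuities of $g(\cF)$ for some family $\cF$ of $3$-graphs if and only if it is a countable subset of $[2/3,1)$. For $r\ge4$, every countable subset of $[a_r,1)$ is the set of discontinuities of $g(\cF)$ for some family $\cF$ of $r$-graphs.
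\end{coro}

\subsection{A single forbidden hypergraph}

The families in Theorem \ref{thm:large} are infinite in general, and each discontinuity is put in by hand. This cannot be done with a finite family, and our main result needs a different mechanism. We write $(\ell)_j=\ell(\ell-1)\cdots(\ell-j+1)$.

\begin{thm}\label{thm:single}
For every $r\ge3$ there is an $r$-graph $F$ such that $g(\{F\})$ has infinitely many discontinuities. More precisely, there are $F$ and $\ell$ such that $g(\{F\})$ is discontinuous at
\[
x_k=\frac{(\ell)_{r-2}\,k^{r-2}\big((\ell-r+2)k+r-1\big)}{(\ell k+1)^{r-1}}
\]
for every sufficiently large integer $k$.
\end{thm}

Here is the idea for $r=3$. Start with a complete $\ell$-partite $3$-graph whose parts are arranged in pairs, and add a small set $B$ of new vertices. The link of each new vertex is a perfect matching between paired parts, and these matchings are edge-disjoint. The shadow density grows with $|B|$, while the edge density falls. A local rule forces the union of the matchings to consist of disjoint complete bipartite graphs, on pain of losing part of the shadow. This is possible only if $|B|$ divides the size of the parts. So the shadow density has a local maximum whenever the ratio of the two sizes is an integer $k$, and the next better construction has noticeably fewer edges.

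Describing a class of constructions by its small obstructions is a method of Pikhurko \cite{PI14}. Li and Liu \cite{LL1,LL2} used categorical products to replace a finite family by one hypergraph in problems on Tur\'an densities. We also use a product, but the shadow is sensitive to $o(n^r)$ edges, so we need to control individual copies of the obstructions. We do this with a colouring gadget based on a theorem of Greenwell and Lov\'asz \cite{GL}, in the spirit of M\"uller \cite{Muller}.

Section 2 contains the proofs of Theorems \ref{thm:small} and \ref{thm:large} and of Corollary \ref{cor:sets}. Theorem \ref{thm:single} is proved in Section 3, and Section 4 lists some open problems.

\section{General theory}

Given disjoint sets $V_1,\dots,V_\ell$, a subset of their union is \emph{transversal} if it meets each $V_i$ at most once. The $r$-graph $T_r(n,\ell)$ consists of the transversal $r$-sets of a balanced partition of $n$ vertices into $\ell$ parts. A \emph{blow-up} of an $r$-graph is obtained by replacing the vertices by disjoint sets and the edges by the corresponding complete $r$-partite $r$-graphs. We use the following standard form of a theorem of Erd\H{o}s.

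\begin{thm}[Erd\H{o}s \cite{Erdos}]\label{thm:erdos}
Let $P$ be an $r$-graph, $P'$ a blow-up of $P$, and $\gamma>0$. If $n$ is large, then every $n$-vertex $r$-graph with at least $\gamma n^{v(P)}$ copies of $P$ contains $P'$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:small}}

For a nonempty $r$-graph $P$ and weights $w:V(P)\to(0,\infty)$, put $w_S=\prod_{v\in S}w_v$ and
\[
\lambda(P,w)=\sum_{E\in P}w_E,\qquad \mu(P,w)=\sum_{S\in\partial P}w_S,\qquad
\rho(P,w)=\frac{r!\,\lambda(P,w)}{\big((r-1)!\,\mu(P,w)\big)^{r/(r-1)}}.
\]
Scaling $w$ does not change $\rho$. If $\sum_vw_v=1$, then blow-ups of $P$ with proportions $w$ realize $((r-1)!\mu,r!\lambda)$. Hence $\rho\le1$ by Theorem \ref{thm:LM}(a).

\begin{lemma}\label{lem:ratio}
Let $P$ be a nonempty $r$-graph. The supremum of $\rho(Q,w)$ over all nonempty $Q\subset P$ and all positive $w$ is attained by a pair with $\sum_vw_v=1$ and $(r-1)!\mu(Q,w)\ge b_r$.
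\end{lemma}

\begin{proof}
We discard isolated vertices throughout. Take a maximizing sequence with $Q$ fixed and with the weights scaled so that $\mu=1$. Then $\lambda$ is bounded, so we may assume that $w_E$ converges for every $E\in Q$. Let $Q'$ consist of the edges with a positive limit. If $v\in E\in Q'$, then $w_{E\setminus\{v\}}\le1$, so $w_v\ge w_E$. Thus the weights on $V(Q')$ are bounded away from zero. They are also bounded above, since $w_S\le1$ for all $S\in\partial Q'$. A limit point of these weights attains the supremum on $Q'$.

Choose a maximizer $(Q,w)$ with as few vertices as possible, and scale it so that $\sum_vw_v=1$. Let $\lambda_v,\mu_v>0$ be the partial derivatives of $\lambda,\mu$ with respect to $w_v$. Maximality gives
\begin{equation}\label{eq:stationary}
\frac{\lambda_v}{\lambda}=\frac{r}{r-1}\cdot\frac{\mu_v}{\mu}\qquad\text{for all }v\in V(Q).
\end{equation}
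Put $x=(r-1)!\mu$ and $y=r!\lambda$.

Fix $v$ and let $\theta=r\lambda_v/\mu$. Keep only the edges through $v$, and change the weight of $v$ to $a=\theta\lambda/\lambda_v$. The new values of $\lambda$ and $\mu$ are $a\lambda_v=\theta\lambda$ and, by \eqref{eq:stationary}, $\lambda_v+a\mu_v=\theta\mu$. So $\rho$ is multiplied by $\theta^{-1/(r-1)}$, and therefore $\theta\ge1$. It follows that $r\lambda=\sum_vw_v\lambda_v\ge\mu/r$, that is, $y\ge x/r$. Together with $y\le x^{r/(r-1)}$ this gives $x\ge r^{1-r}$.

Now let $r=3$. We shift weights as in \cite{FR}. If $uv\notin\partial Q$, then $\lambda$ and $\mu$ are affine functions of $(w_u,w_v)$. Move along the segment on which $\mu$ is constant, in a direction in which $\lambda$ does not decrease, until one weight vanishes. This gives a maximizer with fewer vertices, a contradiction. So $\partial Q$ is complete, $\mu_v=1-w_v$ and $x=1-\sum_vw_v^2$.

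Let $\omega=\max_vw_v$. If $\omega\le1/3$, then $x\ge1-\omega\ge2/3$. Suppose that $\omega>1/3$. From $w_v\lambda_v\le\lambda$ and \eqref{eq:stationary} we get
\[
3\omega(1-\omega)\le x\le1-\omega^2.
\]
Hence $\omega\le1/2$, and then $x\ge3\omega(1-\omega)\ge2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Call a nonempty $r$-graph \emph{safe} if all its blow-ups are $\cF$-free. Let $c$ be the supremum of $\rho(P,w)$ over all safe $P$ and all positive $w$.

Suppose that an $\cF$-free sequence $(\cH_k)$ realizes $(x,y)$ with $y>0$. Such a sequence exists because $\pi(\cF)>0$. Fix $\eta\in(0,y)$ and a large integer $m$, and let $W$ be a uniformly random $m$-subset of $V(\cH_k)$. The densities of $\cH_k$ and $\partial\cH_k$ on $W$ have variance $O(1/m)$. So for large $k$, with probability at least $1/2$, the $r$-graph $P=\cH_k[W]$ satisfies $d(P)\ge y-\eta$ and $d(\partial P)\le x+\eta$. One such $P$ occurs with probability at least $2^{-\binom mr-1}$ for infinitely many $k$, and it is safe by Theorem \ref{thm:erdos}. Giving $P$ uniform weights and letting $m\to\infty$ and $\eta\to0$, we obtain $y\le cx^{r/(r-1)}$.

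Conversely, nonempty subgraphs of safe $r$-graphs are safe. By Lemma \ref{lem:ratio}, for every $c'<c$ there is a point $(x,y)\in\Omega(\cF)$ with $x\ge b_r$ and $y>c'x^{r/(r-1)}$. Adding isolated vertices shows that $(\beta^{r-1}x,\beta^ry)\in\Omega(\cF)$ for all $\beta\in[0,1]$. So $g(\cF,x')\ge c'(x')^{r/(r-1)}$ for all $x'\le b_r$, and we let $c'\to c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

We enlarge the shadow of an $r$-partite $r$-graph by adding few edges, placed so that they have no effect on small vertex sets.

\begin{lemma}\label{lem:random}
Let $x\in(a_r,1)$, $y\in[0,r!/r^r]$ and $k\ge1$. There is an $r$-graph $\cH=\cH'\cup\cH''$ on at least $k$ vertices such that $\cH'$ is $r$-partite, $|d(\partial\cH)-x|\le1/k$, $|d(\cH)-y|\le1/k$, and every vertex set $W$, of size $m$ say, satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $|\cH''[W]|\le m^{r-1}/k+4m$.
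\item $|\cH''[W]|\le m^r/k$, $d(\partial(\cH[W]))\le x+1/k$ and $d(\cH[W])\le y+1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $q\in(0,1)$ and $c>0$ by $x=1-q(1-a_r)$ and $q=e^{-cr!}$. Let $n\to\infty$. Form $\cH'$ by keeping the edges of $T_r(n,r)$ independently with probability $\max\{yr^r/r!,n^{-1/2}\}$. Let $\cH''$ consist of $N=\lfloor cn^{r-1}\rfloor$ independent uniformly random $r$-sets. Fix $\gamma\in(0,1/6)$ with $eck\sqrt\gamma\le1$.

Let $1\le m\le\gamma n$ and $j=\lfloor m^{r-1}/k\rfloor+4m$. The probability that some $m$-set contains $j$ of the $N$ random sets is at most
\[
\binom nm\left(\frac{eN(m/n)^r}{j}\right)^j\le\left(\frac{en}{m}\right)^m\left(\frac{eckm}{n}\right)^j\le\left(\frac{em}{n}\right)^m.
\]
The sum over $m$ is $o(1)$. So with high probability (i) holds for all $m\le\gamma n$.

Now consider all $W$ with $m>\gamma n$. We have $N\le m^r/k$. By Chernoff's bound and a union bound, with high probability $d(\cH[W])\le y+o(1)$ for all such $W$, with equality for $W=V(\cH)$.

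A given $(r-1)$-set lies outside $\partial\cH''$ with probability $q+o(1)$. Changing one of the $N$ choices changes the number of non-transversal $(r-1)$-subsets of $W$ outside $\partial\cH''$ by at most $r$. By the bounded differences inequality \cite{McD}, this number deviates from its mean by $\eta n^{r-1}$ with probability $\exp(-\Omega(\eta^2n^{r-1}))$, which is $o(2^{-n})$ for fixed $\eta>0$. At least a $(1-a_r-o(1))$-fraction of the $(r-1)$-subsets of $W$ are non-transversal, and none of these lies in $\partial\cH'$. So with high probability $d(\partial(\cH[W]))\le x+o(1)$ for all such $W$. Equality holds for $W=V(\cH)$, because with high probability $\partial\cH'$ contains every transversal $(r-1)$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $(z_k)$ be a sequence in which every rational number in $(a_r,1)$ appears infinitely often. Let $\cH_k$ be given by Lemma \ref{lem:random} for $(z_k,\varphi(z_k),k)$. Let $\cF$ consist of all $r$-graphs without isolated vertices that are neither $r$-partite nor contained in any $\cH_k$.

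Let us consider the lower bound first. On $[0,a_r]$ it is given by $T_r(n,r)$ together with isolated vertices. The $r$-graphs $\cH_k$ show that $(x,\varphi(x))\in\Omega(\cF)$ for rational $x\in(a_r,1)$. Since $\Omega(\cF)$ is closed and $\varphi$ is left-continuous, this extends to all $x\in(a_r,1]$.

For the upper bound, let an $\cF$-free sequence $(\cG_j)$ realize $(x,y)$. We may assume that $x>0$. An $r$-partite $r$-graph $\cG$ has shadow density at most $a_r+o(1)$, and by \cite[Section 4]{LM} it satisfies
\begin{equation}\label{eq:partite}
|\cG|\le(|\partial\cG|/r)^{r/(r-1)}.
\end{equation}
So we are done if infinitely many $\cG_j$ are $r$-partite. Otherwise we may assume that each $\cG_j$, without its isolated vertices, is a subgraph of some $\cH_{k_j}$ with vertex set $W_j$. As $x>0$, we have $|W_j|\to\infty$ and hence $k_j\to\infty$.

In both cases of Lemma \ref{lem:random}, $\cG_j$ can be made $r$-partite by deleting $o(v(\cG_j)^r)$ edges. So \eqref{eq:partite} gives $y\le(x^r/r!)^{1/(r-1)}$. Suppose that $x>a_r$. Then (i) holds for only finitely many $W_j$, since along such sets the shadow density is at most $a_r+o(1)$. By (ii), $x\le\liminf z_{k_j}$ and $y\le\limsup\varphi(z_{k_j})$. Thus $y\le\varphi(x')$ for every $x'\in(a_r,x)$, and left-continuity gives $y\le\varphi(x)$.
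\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $r=3$. If $\pi(\cF)=0$, then $g(\cF)$ vanishes identically. Otherwise Theorems \ref{thm:LM} and \ref{thm:small} show that its discontinuities form a countable subset of $[2/3,1)$. Conversely, for any $r\ge3$ and any $\{s_1,s_2,\dots\}\subset[a_r,1)$, apply Theorem \ref{thm:large} with
\[
\varphi(x)=\frac{r!}{r^r}\Big(1-\sum_{i:\,s_i<x}2^{-i}\Big).\qedhere
\]
\end{proof}

\section{Infinitely many points of discontinuity}

In this section we prove Theorem \ref{thm:single}. Fix $r\ge3$ and put $s=12r^2+7r$.

A family of $(r-1)$-subsets of $[\ell]=\{1,\dots,\ell\}$, called blocks, is a \emph{partial Steiner system} if every $(r-2)$-subset of $[\ell]$ lies in at most one block. It is a \emph{Steiner system} if every $(r-2)$-subset lies in exactly one block. For $r=3$ a Steiner system is a perfect matching, and for every $r$ one exists for infinitely many $\ell$ by Keevash's theorem \cite{Keevash} (see also \cite{GKLO}). Fix such an $\ell$ with $\ell\ge r^2(s+1)^r$. The blocks through a fixed $(r-3)$-set split the remaining points into pairs, so
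\begin{equation}\label{eq:parity}
\ell-r+3\text{ is even.}
\end{equation}
Put $M=s+6r^2\ell$, $\pi_\ell=(\ell)_r/\ell^r$ and $h_j=\binom{\ell-1}{j}\ell^{-j}$.

\subsection{Admissible labellings}

Consider a labelling of the vertices of an $r$-graph by $\{0,1,\dots,\ell\}$. An edge is \emph{special} if it contains a vertex with label $0$, and its other $r-1$ vertices then form a \emph{base}.

\begin{dfn}
The labelling is admissible if the following hold.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item The vertices of each edge have distinct labels.
\item A special edge shares at most $r-2$ vertices with any other edge.
\item The label sets of the bases form a partial Steiner system.
\item If $|U|=r-3$ and $U\cup\{v_{j-1},v_j\}$ is a base for $j=1,\dots,5$, then every edge containing $U\cup\{v_0,v_5\}$ is special. The vertices $v_j$ need not be distinct.
\end{enumerate}
\end{dfn}

Admissibility is preserved by passing to subgraphs and by permuting the nonzero labels. Every violation of it involves at most six edges. If (L3) holds, then $v_0,\dots,v_5$ in (L4) alternate between two labels.

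For $t\in[0,1]$ write $\alpha=(1-t)/\ell$ and
\[
f(t)=\binom{\ell}{r-1}\alpha^{r-1}+t\binom{\ell}{r-2}\alpha^{r-2},\qquad
p(t)=\binom\ell r\alpha^r-t\,\frac{\ell-r+1}{r-1}\binom{\ell}{r-2}\alpha^{r-1}.
\]
Differentiation gives
\begin{equation}\label{eq:derivatives}
f'(0)=h_{r-3}/\ell>0\qquad\text{and}\qquad f'(0)+p'(0)\le h_{r-3}/\ell-h_{r-1}<0.
\end{equation}
Let $t_k=1/(\ell k+1)$. Then $x_k=(r-1)!f(t_k)$, and we put $y_k=r!\,p(t_k)$. Note that $y_k\to\pi_\ell$.

\begin{lemma}\label{lem:construction}
For every $k\ge2$, the point $(x_k,y_k)$ is realized by $r$-graphs that have admissible labellings.
\end{lemma}

\begin{proof}
Fix a Steiner system on $[\ell]$. Let $B$ be a copy of $\mathbb Z_m$ with label $0$, and for $i\in[\ell]$ let $V_i$ be a copy of $\mathbb Z_k\times\mathbb Z_m$ with label $i$. For every block $\beta$ and every choice of vertices $(u_i,w_i)\in V_i$, $i\in\beta$, with $\sum u_i=0$, take the special edge consisting of these vertices and the vertex $\sum w_i\in B$. The other edges are the transversal $r$-subsets of $V_1\cup\dots\cup V_\ell$ that contain no base.

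Conditions (L1) and (L3) are clear. Any $r-1$ vertices of a special edge determine it, and no base lies in a non-special edge, so (L2) holds. In (L4), the labels and the $\mathbb Z_k$-coordinates of $v_0,\dots,v_5$ have period two. So $U\cup\{v_0,v_5\}$ is a base, and (L4) holds.

Every $(r-1)$-set with distinct labels is in the shadow. Indeed, if it meets $B$ or is a base, then it extends to a special edge. Otherwise, add any new nonzero label to its label set. The resulting $r$-set contains at most one block, so, as $k\ge2$, we can choose a vertex with the new label without creating a base.

There are $\frac1{r-1}\binom{\ell}{r-2}(km)^{r-2}m$ bases. Each lies in $(\ell-r+1)km$ transversal $r$-sets, and no transversal $r$-set contains two bases. With $n=(\ell k+1)m$, the shadow therefore has size $f(t_k)n^{r-1}$, and there are $p(t_k)n^r+O(n^{r-1})$ edges. Let $m\to\infty$.
\end{proof}

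\subsection{The forbidden hypergraph}

Let $\chi(G)$ be the least number of colours in a vertex colouring of $G$ that is injective on each edge. Given disjoint vertex sets $T_1,\dots,T_\ell$ of an $r$-graph $\cH$, a labelling of a subgraph of $\cH$ is \emph{faithful} if it is admissible and gives label $i$ to every vertex of the subgraph that lies in $T_i$.

\begin{lemma}\label{lem:F}
There is an $r$-graph $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $r$-graph with an admissible labelling is $F$-free.
\item For every $\eps>0$ there is $\delta>0$ such that every $F$-free $r$-graph $\cH$ with $d(\cH)\ge\pi_\ell-\delta$ and with $n=v(\cH)$ large has disjoint vertex sets $T_1,\dots,T_\ell$, each of size at least $(1/\ell-\eps)n$, such that
\begin{enumerate}[label={\rm(b\arabic*)}]
\item every vertex lies in at most $\eps n^{r-1}$ transversal $r$-sets that are not edges of $\cH$;
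\item every $G\subset\cH$ with $v(G)\le M$ and $\chi(G)\le s$ has a faithful labelling.
\end{enumerate}
\end{enumerate}
\end{lemma}

The proof uses three known results.

\begin{thm}[Greenwell--Lov\'asz \cite{GL}; see also \cite{ADFS}]\label{thm:GL}
Let $\ell\ge3$, and join two vectors in $[\ell]^N$ if they differ in every coordinate. Every proper $\ell$-colouring of this graph is a coordinate projection followed by a permutation of $[\ell]$.
\end{thm}

\begin{thm}[Mubayi \cite{MU06}]\label{thm:mubayi}
Let $\cH$ be an $n$-vertex $r$-graph with no set of $\ell+1$ vertices all of whose pairs lie in edges. Then $|\cH|\le|T_r(n,\ell)|$. For every $\eps>0$ there is $\xi>0$ such that, if also $d(\cH)\ge\pi_\ell-\xi$ and $n$ is large, then $\cH$ differs from a copy of $T_r(n,\ell)$ in at most $\eps n^r$ edges.
\end{thm}

\begin{thm}[Removal lemma \cite{Gowers,NRS,RS}]\label{thm:removal}
Fix an $r$-graph $Q$. An $n$-vertex $r$-graph with $o(n^{v(Q)})$ copies of $Q$ can be made $Q$-free by deleting $o(n^r)$ edges.
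\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Consider the pairs $(G,c)$ in which $G$ is an $r$-graph without isolated vertices, $v(G)\le M$, $\chi(G)\le s$, and $c$ maps some vertices of $G$ (the \emph{roots}) to $[\ell]$ and does not extend to an admissible labelling. List them up to isomorphism as $(G_1,c_1),\dots,(G_N,c_N)$, on disjoint vertex sets. Single edges violating (L1) show that $N\ge3$.

Let $\mathbf u_{j,i}\in[\ell]^N$ have $j$-th coordinate $i$ and all other coordinates $1$. Form a graph $\Gamma$ from the graph in Theorem \ref{thm:GL} by adding, for each $j$, the roots $v$ of $G_j$, and joining $v$ to $\mathbf u_{j,i}$ for all $i\ne c_j(v)$. Let $F$ consist of $G_1,\dots,G_N$ together with two edges
\[
\{u,v,w\}\cup X\qquad\text{and}\qquad\{u,v,w'\}\cup X
\]
for every $uv\in\Gamma$. Here $|X|=r-3$, and $w$, $w'$ and the elements of $X$ are new vertices used only for $uv$.

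To prove (a), suppose that $F$ has an admissible labelling. By (L2), neither of the two edges belonging to a pair $uv\in\Gamma$ is special. So the labelling is a proper $\ell$-colouring of $\Gamma$. By Theorem \ref{thm:GL}, after permuting the labels it is the $j$-th projection on $[\ell]^N$ for some $j$. Then $\mathbf u_{j,i}$ has label $i$, so each root $v$ of $G_j$ has label $c_j(v)$. This contradicts the choice of $(G_j,c_j)$.

We turn to (b). A homomorphism of $r$-graphs is a vertex map that sends edges to edges. Form $Q$ from the complete graph on $\{0,\dots,\ell\}$ by enlarging each edge with $r-2$ new vertices, and then attaching a complete $r$-graph $K$ on $s+1$ vertices at the vertex $0$.

There is a homomorphism $F\to Q$. Indeed, the vectors $\mathbf u_{j,i}$ are pairwise non-adjacent because $N\ge3$. Send them to $0$, send every other vector to its first coordinate, and map each $G_j$ to $K-0$. The ends of each edge of $\Gamma$ go to two distinct vertices of an edge of $Q$, so the map extends to all of $F$.

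\begin{claim}\label{cl:stability}
For every $\eps'>0$ there is $\delta>0$ such that every $\cH$ as in (b) has disjoint vertex sets $V_1,\dots,V_\ell$, each of size at least $(1/\ell-\eps')n$, with all but at most $\eps'n^r$ transversal $r$-sets in $\cH$.
\end{claim}

\begin{proof}
Let $\xi>0$ be small and let $\delta=\xi^2/2$. Every homomorphic image of $Q$ has a blow-up containing $F$. By Theorems \ref{thm:erdos} and \ref{thm:removal}, there is $\cH'\subset\cH$ with $d(\cH')\ge\pi_\ell-\xi^2$ that admits no homomorphism from $Q$.

Choose a vertex set $W$, of size $m$ say, maximizing $|\cH'[W]|-(\pi_\ell-\xi)\binom m r$. The maximum is at least $(\xi-\xi^2)\binom nr$. Hence $m\to\infty$ with $n$, and $\cH'[W]$ has minimum degree at least $(\pi_\ell-\xi)\binom{m-1}{r-1}$.

Fix $v\in W$ and add to it $s$ other vertices of $W$ at random. Each $r$-subset of the resulting set fails to be an edge with probability at most $1-\pi_\ell+2\xi\le\binom r2/\ell+2\xi$. By the choice of $\ell$ and a union bound, $v$ lies in a copy of $K$. So an $(\ell+1)$-set with all its pairs in edges of $\cH'[W]$ would give a homomorphism $Q\to\cH'$.

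Thus Theorem \ref{thm:mubayi} applies to $\cH'[W]$. Its first part gives $(\xi+o(1))\binom mr\ge(\xi-\xi^2)\binom nr$, so $m\ge(1-\xi)n$. Its second part gives the sets $V_i$.
\end{proof}

Take $\eps'$ small in terms of $\eps$ and $F$. Let $T_i$ consist of the vertices of $V_i$ that lie in at most $\sqrt{\eps'}n^{r-1}$ transversal $r$-sets (with respect to $V_1,\dots,V_\ell$) missing from $\cH$. At most $r\sqrt{\eps'}n$ vertices are discarded, so the size condition and (b1) hold.

Suppose that (b2) fails. Then for some $j$ there is an embedding of $G_j$ in $\cH$ that sends each root $v$ into $T_{c_j(v)}$. Colour the vertices of $F-G_j$, the $r$-graph formed by the remaining edges of $F$, as follows. Use the $j$-th projection on $[\ell]^N$ and use $c_j$ on the roots of $G_j$. For $j'\ne j$ all the vectors $\mathbf u_{j',i}$ receive colour $1$, so colour $G_{j'}$ with the colours $2,\dots,s+1$, injectively on its edges. This is proper on $\Gamma$, and it extends to a colouring $\psi$ with colours in $[\ell]$ that is injective on every edge of $F-G_j$.

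Map each $u\in V(F)\setminus V(G_j)$ to an independent uniformly random vertex of $V_{\psi(u)}$. An edge of $F-G_j$ contains at most one vertex of $G_j$, and such a vertex is a root. So its image is missing from $\cH$ with probability $O(\sqrt{\eps'})$, where the constant depends only on $r$ and $\ell$. The map is injective with probability $1-o(1)$. Hence $F\subset\cH$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

Let $F$ be given by Lemma \ref{lem:F}. We will deduce Theorem \ref{thm:single} from the following statement about finite $r$-graphs.

\begin{thm}\label{thm:finite}
There are $t_0,\delta>0$ such that $f$ is strictly increasing and $f+p$ is strictly decreasing on $[0,t_0]$, and for every $k\ge2$ there is $\eta>0$ with the following property. Let $\cH$ be an $F$-free $r$-graph with $d(\cH)\ge\pi_\ell-\delta$ and with $n=v(\cH)$ large. Put $X=|\partial\cH|/n^{r-1}$ and $Y=|\cH|/n^r$. Then there is $t\in[0,t_0]$ such that
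\begin{enumerate}[label=(\alph*)]
\item $X\le f(t)$;
\item $X+Y\le f(t)+p(t)+1/n$;
\item if $t_k<t\le t_k+\eta$, then $X\le f(t_k)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $k$ be so large that $t_{k-1}<t_0$ and $y_k>\pi_\ell-\delta$. We may assume that $t_k+\eta\le t_0$. By Lemmas \ref{lem:construction} and \ref{lem:F}(a), $\Omega(\{F\})$ contains $(x_k,y_k)$ and $(x_{k-1},y_{k-1})$. Thus $g(\{F\},x_k)\ge y_k$, and $g(\{F\})$ is defined on the nonempty interval $(x_k,x_{k-1}]$.

Let an $F$-free sequence realize $(x,y)$ with $x>x_k$ and $y>\pi_\ell-\delta$. Its members eventually have $X>f(t_k)$. By (a) we have $t>t_k$, and then by (c) we have $t>t_k+\eta$. So (b) gives
\[
y/r!\le(f+p)(t_k+\eta)-f(t_k)<p(t_k),
\]
and the middle expression does not depend on $x$. Hence there is $\delta_k>0$ such that $g(\{F\},x)\le y_k-\delta_k$ for all $x\in(x_k,x_{k-1}]$. So $g(\{F\})$ is discontinuous at $x_k$.
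\end{proof}

The divisibility obstruction behind part (c) is the next lemma. In a bipartite graph, call a pair of vertices \emph{bad} if they are non-adjacent but are joined by a walk of length five.

\begin{lemma}\label{lem:graph}
Let $k,b\ge1$ be integers and let $\gamma=1/(28k)$. Let $R$ be a bipartite graph with parts $L,L'$ and maximum degree at most $b$. Suppose that $|L|\ge(k-1/2)b$, that $\sum_{v\in L}(b-\deg v)\le\gamma b^2$, and that there are at most $\gamma b^2$ bad pairs. Then
\[
\sum_{v\in L'}(b-\deg v)\ge\frac b2\,(kb-|L|).
\]
\end{lemma}

\begin{proof}
Call a vertex of $L$ \emph{good} if it has degree at least $b/2$ and lies in at most $b/(4k)$ bad pairs. At most $(2+4k)\gamma b$ vertices of $L$ are not good. So the number of edges at good vertices is at least
\[
|L|b-(3+4k)\gamma b^2\ge(k-3/4)b^2.
\]
Take a maximal set $u_1,\dots,u_m$ of good vertices whose pairwise distances exceed $4$. Every neighbour of a good vertex is joined to some $u_j$ by a walk of length five, so it is adjacent to $u_j$ or forms a bad pair with it. Hence there are at most $m(1+\frac1{4k})b$ such neighbours. Each has degree at most $b$, so $m(1+\frac1{4k})\ge k-3/4$. This forces $m\ge k$.

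For $j\le k$, let $v_j$ be a neighbour of $u_j$ of largest degree. The sets $N(u_j)$ are pairwise disjoint, and so are the sets $N(v_j)$. Therefore
\[
\sum_{v\in L'}(b-\deg v)\ge\sum_{j=1}^k|N(u_j)|\,(b-\deg v_j)\ge\frac b2\,(kb-|L|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Throughout the proof, constants in $O(\cdot)$ depend only on $r$ and $\ell$. Choose $\eps>0$ small in terms of $r$ and $\ell$, let $t_0=\ell\eps$, and let $\delta$ be given by Lemma \ref{lem:F}(b). By \eqref{eq:derivatives}, the monotonicity statements hold and
\begin{equation}\label{eq:slope}
f'\le2h_{r-3}/\ell\quad\text{on }[0,t_0].
\end{equation}
Let $T_1,\dots,T_\ell$ be the sets given by Lemma \ref{lem:F}(b), and let $T$ be their union. By (b2), no edge has two vertices in the same $T_i$. Our first task is to label the vertices outside $T$.

A vertex $v$ \emph{sees} $i\in[\ell]$ if there are at least $n^{r-5/2}$ sets $S\subset T\setminus\{v\}$ of size $r-2$ with $S\cap T_i\ne\emptyset$ and $S\cup\{v\}\in\partial\cH$. A vertex $v$ is \emph{plain} if it lies in a subgraph with at most two edges, called a \emph{witness}, in which no faithful labelling gives $v$ the label $0$. Define
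\begin{align*}
B&=\{v: v\text{ sees every }i\in[\ell]\},\\
A_i&=\{v: v\text{ is plain and sees exactly the elements of }[\ell]\setminus\{i\}\}.
\end{align*}
Let $A=A_1\cup\dots\cup A_\ell$, and let $Z$ be the set of the remaining vertices.

A vertex of $T_i$ does not see $i$. By (b1) it sees all the other labels, and any edge through it is a witness. So $T_i\subset A_i$. Put
\[
t=\frac{|B|}n,\quad z=\frac{|Z|}n,\quad\alpha_i=\frac{|A_i|}n,\quad\alpha=\frac{1-t}{\ell},\quad\bar\alpha=\alpha-\frac z\ell,\quad\Delta=\sum_{i=1}^\ell(\alpha_i-\bar\alpha)^2.
\]
Then $t,z\le\ell\eps$ and $\alpha_i=1/\ell+O(\eps)$, and $\bar\alpha$ is the mean of the $\alpha_i$.

\begin{claim}\label{cl:labels}
Every $G\subset\cH$ with at most six edges has an admissible labelling in which the vertices of $B$ have label $0$, the vertices of $A_i$ have label $i$, and no plain vertex has label $0$.
\end{claim}

\begin{proof}
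We may assume that $G$ has no isolated vertices. Add a witness for each plain vertex of $G$, and call the result $G'$. Then $v(G')\le6r(1+2r)=s-r$.

For each $v\in V(G)$ and each $i$ seen by $v$, choose independently and uniformly one of the sets $S$ in the definition of seeing, and add an edge $S\cup\{v,w\}$ of $\cH$. A given vertex lies in $S$ with probability at most $n^{-1/2}$. So we can make the choices in such a way that each $S$ is disjoint from $V(G')$ and from all the other added edges.

The resulting $r$-graph $G''$ has at most $M$ vertices. Give the vertices of $G'$ distinct colours, use one more colour for all the vertices $w$ outside $G'$, and use $r-2$ more colours for the sets $S$. This shows that $\chi(G'')\le s$. By (b2), $G''$ has a faithful labelling. In it, no vertex of $G$ receives a label that it sees, and no plain vertex of $G$ receives $0$.
\end{proof}

Label $B$ with $0$ and $A_i$ with $i$. By Claim \ref{cl:labels}, this is an admissible labelling of $\cH[A\cup B]$, and no edge of $\cH$ has two vertices with the same label. From now on, bases are those of $\cH[A\cup B]$, and transversal sets are taken with respect to $A_1,\dots,A_\ell$. We will also use the following fact.
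\begin{itemize}
\item[$(\ast)$] If $v\in B$ or $v$ is not plain, then two edges through $v$ share at most $r-2$ vertices. In particular, $v$ lies in at most $n^{r-2}$ edges, and at most $n^{r-3}$ of them contain any given second vertex.
\end{itemize}
For $v\in B$ this follows from Claim \ref{cl:labels} and (L2). If $v$ is not plain, it holds because two edges violating it would be a witness.

\begin{claim}\label{cl:Z}
Each $v\in Z$ lies in at most $(h_{r-1}+O(\eps))n^{r-1}$ edges of $\cH$, and in at most $(h_{r-2}-\ell^{2-r}+O(\eps))n^{r-2}$ members of $\partial\cH$.
\end{claim}

\begin{proof}
Since $v\notin B$, it fails to see some $i$. Let $T'=T\setminus T_i$. All but $O(\eps)n^{r-2}$ of the $(r-2)$-sets $S$ with $S\cup\{v\}\in\partial\cH$ are transversal subsets of $T'$. Likewise, all but $O(\eps)n^{r-1}$ members of the link $\{E\setminus\{v\}:v\in E\in\cH\}$ are transversal subsets of $T'$. This gives the first bound. For the second it suffices to find an $(r-2)$-set $I\subset[\ell]\setminus\{i\}$ such that only $O(\eps)n^{r-2}$ of the sets $S\subset T'$ above have label set $I$.

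If $v$ also fails to see some $j\ne i$, take any $I$ containing $j$. Otherwise $v$ is not plain, because $v\notin A_i$. Then the label sets of the link members inside $T'$ form a partial Steiner system on $[\ell]\setminus\{i\}$, since by (L3) two exceptions would give a witness. The blocks through a fixed $(r-3)$-set form a matching on the other $\ell-r+2$ labels, and this number is odd by \eqref{eq:parity}. So some $(r-2)$-set $I\subset[\ell]\setminus\{i\}$ lies in no block.

If $S\subset T'$ has label set $I$ and $S\cup\{v,w\}\in\cH$, then $w\notin T'$. By $(\ast)$ there are $O(\eps)n^{r-2}$ such edges with $w\notin T$. An edge with $w\in T_i$ is determined, again by $(\ast)$, by any one of its $(r-2)$-subsets that contains $w$ but not $v$. As $v$ does not see $i$, there are fewer than $n^{r-5/2}$ of these edges.
\end{proof}

For a transversal $(r-2)$-set $S$, let $\deg(S)$ be the number of bases containing $S$. By (L2), this is also the number of $b\in B$ with $S\cup\{b\}\in\partial(\cH[A\cup B])$. In particular $\deg(S)\le|B|$. Put
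\[
D=n^{1-r}\sum_S\big(|B|-\deg(S)\big),
\]
and let $D'n^{r-1}$ be the number of transversal $(r-1)$-sets outside $\partial\cH$. Write $e_j$ for the $j$-th elementary symmetric polynomial in $\alpha_1,\dots,\alpha_\ell$. Maclaurin's inequality gives $e_j\le\binom\ell j\bar\alpha^j$. The next claim proves (a).

\begin{claim}\label{cl:X}
$X\le f(t)-D-D'-\kappa(z+\Delta)$, where $\kappa>0$ depends only on $r$ and $\ell$.
\end{claim}

\begin{proof}
Exactly $(e_{r-1}-D')n^{r-1}$ members of $\partial\cH$ lie in $A$. Exactly $(te_{r-2}-D)n^{r-1}$ members of $\partial(\cH[A\cup B])$ meet $B$. Any other member of $\partial\cH$ either meets $Z$, or lies in an edge that meets both $B$ and $Z$. By $(\ast)$ there are at most $tzn^{r-1}$ such edges. So Claim \ref{cl:Z} gives
\[
X\le e_{r-1}+te_{r-2}-D-D'+z\big(h_{r-2}-\ell^{2-r}+O(\eps)\big).
\]
Taylor expansion at $(\bar\alpha,\dots,\bar\alpha)$ gives
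\[
e_{r-1}=\binom{\ell}{r-1}\bar\alpha^{r-1}-\left(\frac12\binom{\ell-2}{r-3}\ell^{3-r}+O(\eps)\right)\Delta.
\]
Finally, $\binom{\ell}{r-1}\bar\alpha^{r-1}=\binom{\ell}{r-1}\alpha^{r-1}-z(h_{r-2}+O(\eps))$ and $e_{r-2}\le\binom{\ell}{r-2}\alpha^{r-2}$. The claim follows since $\eps$ is small.
\end{proof}

Let $\cS$ be the partial Steiner system formed by the label sets of the bases.

\begin{claim}\label{cl:Y}
$X+Y\le f(t)+p(t)+1/n$.
\end{claim}

\begin{proof}
For an $(r-2)$-set $I\subset[\ell]$, put $\omega_I=\frac1{r-1}\sum_{i\notin\beta}\alpha_i$ if $I\subset\beta\in\cS$, and put $\omega_I=1$ if $I$ lies in no block. Write $I(S)$ for the label set of $S$.

A base with label set $\beta$ lies in $n\sum_{i\notin\beta}\alpha_i$ transversal $r$-sets. None of these is an edge, by (L2), and none contains a second base, by (L3). Each base contains $r-1$ sets $S$ of size $r-2$. Hence
\[
|\cH[A]|\le e_rn^r-n\sum_S\omega_{I(S)}\deg(S).
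\]
At most $n^{r-1}$ edges meet $B$, by $(\ast)$. Also $e_r\le\binom\ell r\alpha^r-z(h_{r-1}+O(\eps))$. With Claim \ref{cl:Z} we obtain
\[
Y\le\binom\ell r\alpha^r-n^{1-r}\sum_S\omega_{I(S)}\deg(S)+O(\eps)z+\frac1n.
\]
Since $\omega_I\le1$, we have $|B|-\deg(S)+\omega_{I(S)}\deg(S)\ge\omega_{I(S)}|B|$. So Claim \ref{cl:X} gives
\begin{equation}\label{eq:sum}
X+Y\le f(t)+\binom\ell r\alpha^r-t\Psi-\kappa(z+\Delta)+O(\eps)z+\frac1n,\qquad\text{where }\Psi=\sum_I\omega_I\prod_{i\in I}\alpha_i.
\end{equation}
Let $\Psi_0=\frac{\ell-r+1}{r-1}\binom{\ell}{r-2}\alpha^{r-1}$, so that $p(t)=\binom\ell r\alpha^r-t\Psi_0$.

Suppose that $\cS$ is a Steiner system. Then $\Psi$ is a polynomial in $\alpha_1,\dots,\alpha_\ell$ with value $\Psi_0$ at $(\alpha,\dots,\alpha)$. Every label lies in the same number of blocks, so all partial derivatives of $\Psi$ at $(\bar\alpha,\dots,\bar\alpha)$ are equal. Thus $\Psi=\Psi_0+O(z+\Delta)$.

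Suppose that $\cS$ is not a Steiner system. Every $\omega_I$ is at least $\frac{\ell-r+1}{r-1}\alpha-O(\eps)$, where $\frac{\ell-r+1}{r-1}\alpha\le\frac12$, and some $\omega_I$ equals $1$. Thus $\Psi\ge\Psi_0+\ell^{2-r}/2-O(\eps)\ge\Psi_0$.

In both cases $t\Psi\ge t\Psi_0-O(\eps)(z+\Delta)$, and the claim follows from \eqref{eq:sum}.
\end{proof}

This proves (b). To prove (c), let $\eta$ be small in terms of $r$, $\ell$ and $k$, and suppose that $t_k<t\le t_k+\eta$ and $X>f(t_k)$. By Claim \ref{cl:X} and \eqref{eq:slope},
\begin{equation}\label{eq:small}
D+D'+\kappa(z+\Delta)<f(t)-f(t_k)\le\frac{2h_{r-3}}{\ell}(t-t_k)=O(\eta).
\end{equation}
Since $(1-t_k)/\ell=kt_k$, it follows that $\alpha_i=kt_k+O(\sqrt\eta)$. Hence $|A_i|\ge(k-1/2)|B|$ for all $i$. Moreover, $\cS$ is a Steiner system, because a set $I$ lying in no block would give $D\ge t_k\prod_{i\in I}\alpha_i$, contrary to \eqref{eq:small}.

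Let $U$ be a transversal $(r-3)$-set (for $r=3$ there is just $U=\emptyset$). The blocks containing $I(U)$ split $[\ell]\setminus I(U)$ into pairs $\{i,i'\}$. Define a graph $R_U$ on $\bigcup_{i\notin I(U)}A_i$ by joining $u$ and $v$ if $U\cup\{u,v\}$ is a base. It is a disjoint union of bipartite graphs $R_U[A_i,A_{i'}]$, and the degree of $v$ in it is $\deg(U\cup\{v\})\le|B|$. Let
\[
D_U=\sum_{v\in V(R_U)}\big(|B|-\deg(U\cup\{v\})\big),
\]
and let $D'_U$ be the number of bad pairs in $R_U$. Clearly $\sum_UD_U=(r-2)Dn^{r-1}$.

Let $uv$ be a bad pair in $R_U$. Then $U\cup\{u,v\}$ is transversal and is not a base. Suppose that it lies in an edge $U\cup\{u,v,w\}$. Apply Claim \ref{cl:labels} to this edge and to the special edges that give the walk from $u$ to $v$. By (L4), $w$ receives the label $0$, so $w$ is not plain. Also $w\notin B$, as $U\cup\{u,v\}$ is not a base. Hence $w\in Z$, and by $(\ast)$ it lies in at most $n^{r-2}$ edges. Therefore
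\[
\sum_UD'_U\le\binom{r-1}{2}(D'+z)n^{r-1}.
\]

By \eqref{eq:small}, all but $O(\sqrt\eta)n^{r-3}$ sets $U$ satisfy $D_U+D'_U\le\sqrt\eta\,n^2\le|B|^2/(28k)$. For such a set $U$, apply Lemma \ref{lem:graph} with $b=|B|$, $L=A_i$ and $L'=A_{i'}$, for every $i\notin I(U)$. This gives
\[
D_U\ge\frac{tn^2}{2}\sum_{i\notin I(U)}\max\{kt-\alpha_i,0\}.
\]
For each $i$, the number of these sets $U$ with $i\notin I(U)$ is at least $(h_{r-3}-O(\eps+\sqrt\eta))n^{r-3}\ge h_{r-3}n^{r-3}/2$. Also
\[
\sum_{i=1}^\ell(kt-\alpha_i)\ge\ell kt-(1-t)=\frac{t-t_k}{t_k}.
\]
Summing over $U$, we obtain
\[
(r-2)D\ge\frac{h_{r-3}}4\cdot\frac{t}{t_k}\,(t-t_k)\ge\frac{h_{r-3}}4\,(t-t_k).
\]
Since $\ell>8(r-2)$, this contradicts \eqref{eq:small} and completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:large} also shows that the differentiability statement in Theorem \ref{thm:LM} is best possible on $(a_r,1)$. Given a null set $E\subset(a_r,1)$, choose open sets $O_j\supset E$ of measure at most $2^{-j}$ for $j\ge1$, and let
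\[
\varphi(x)=\frac{r!}{r^r}\Big(1-\sum_{j\ge1}\big|O_j\cap(0,x)\big|\Big),
\]
where $|\cdot|$ denotes Lebesgue measure. The resulting function $g(\cF)$ is continuous, but it is not differentiable at any point of $E$.

For $r\ge4$ our results leave a gap. There are no discontinuities in $[0,r^{1-r})$, and every countable subset of $[a_r,1)$ occurs, but we do not know what happens in between.

\begin{prob}
For $r\ge4$, determine the infimum of the points at which $g(\cF)$ can be discontinuous.
\end{prob}

There are only countably many finite families, so they cannot produce all the sets in Corollary \ref{cor:sets}. The discontinuities found in Theorem \ref{thm:single} converge to the single point $(\ell)_{r-1}/\ell^{r-1}$, and we have not been able to decide the following.

\begin{prob}
Is there a finite family $\cF$ such that the discontinuities of $g(\cF)$ are dense in an interval?
\end{prob}

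\end{document}
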